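\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb,theorem}

\newcommand{\QCBZ}{\mathsf{QCB_0}}
\newcommand{\CBZ}{\mathsf{CB_0}}
\newcommand{\Pomega}{{P\hspace*{-1pt}\omega}}
\newcommand{\bfSig}{\mathbf{\Sigma}}
\newcommand{\bfPi}{\mathbf{\Pi}}
\newcommand{\bfDel}{\mathbf{\Delta}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\EQ}{\mathit{EQ}}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theorembodyfont{\normalfont}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Relating the Hierarchies of $\QCBZ$-Spaces\\ without a Countable Base}
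\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schr\"oder and Selivanov proved that, on countably based spaces, the Borel and Luzin hierarchies defined by admissible representations agree with those defined by embeddings into $\Pomega$. We extend their theorem to spaces without a countable base, using filters on a countable pseudobase. The extension holds at all levels for spaces with a pseudobase of $\bfPi^0_2$-sets, and it holds for all $\QCBZ$-spaces precisely at the levels $\bfSig^1_n$. We also show that the $\bfSig$- and $\bfPi$-classes of $\QCBZ$-spaces intersect in the $\bfDel$-class throughout the Borel hierarchy and at the first two Luzin levels. At each higher Luzin level this statement is independent of ZFC.
\end{abstract}

\section{Introduction}\label{in}

Computable Analysis handles the points of a topological space through names in the Baire space $\calN$. The sequential spaces for which this can be done by an admissible representation are the $\QCBZ$-spaces \cite{sch02,sch20}. Schr\"oder and Selivanov \cite{ss1} classified them by descriptive complexity. For a Borel or projective pointclass $\Gamma$, a space belongs to $\QCBZ(\Gamma)$ if, for some admissible representation, the relation of naming the same point is in $\Gamma$. It belongs to $\CBZ(\Gamma)$ if it is homeomorphic to a $\Gamma$-subset of the domain $\Pomega$. Their theorem relating the two classifications \cite[Theorem 6.3]{ss1} says that, from level $\bfPi^0_2$ on,
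\[
 X\in\QCBZ(\Gamma)\iff X\in\CBZ(\Gamma)\qquad\text{for every countably based $T_0$-space $X$.}
\]
So the level of such a space can be read off from one explicit subset of $\Pomega$, with no search through all admissible representations. The finite Borel levels of this theorem are due to de Brecht (see \cite{br,ss1}), and it was carried over to the hyperprojective levels in \cite{ss2}. These results need a countable base, which most function spaces lack. Later work on spaces without a countable base has studied the complexity of their bases \cite{bss} and of their subsets \cite{hoy}. We know of no earlier version of the theorem for these spaces.

In this paper we give such a version and find its limits. Every $\QCBZ$-space $X$ has a countable pseudobase $\beta$. The pairs of filters on $\beta$ that describe the same point form a subspace $X_\beta$ of $\Pomega^2$, which is homeomorphic to $X$ when $\beta$ is a base. We prove that
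\begin{equation}\label{main}
 X\in\QCBZ(\Gamma)\iff X_\beta\in\CBZ(\Gamma)
\end{equation}
holds at all the levels above whenever $\beta$ consists of $\bfPi^0_2$-sets. Besides the countably based spaces, this covers all regular $\QCBZ$-spaces and all function spaces with a regular range, among them the Kleene-Kreisel continuous functionals. For arbitrary $X$ and $\beta$, and levels closed under countable intersection, we give a necessary and sufficient condition for $X_\beta\in\CBZ(\Gamma)$.

One would like to have no hypothesis on $X$ at all. This wish has two natural forms, and we settle both. The first asks that, for a given $\Gamma$, every $X$ satisfy (\ref{main}) for some $\beta$. This is true for $\Gamma=\bfSig^1_n$ and for the class of all Borel sets. It is false for each of the levels $\bfSig^0_\alpha$, $\bfPi^0_\alpha$ and $\bfPi^1_n$ in question.

The second form gives up pseudobases and asks only that every $X$ have one admissible representation which witnesses all the levels containing $X$. This amounts to the equalities
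\[
 \QCBZ(\Gamma)\cap\QCBZ(\Gamma_c)=\QCBZ(\Gamma\cap\Gamma_c),
\]
where $\Gamma_c$ is the dual class. Their analogues for countably based spaces are in \cite[Proposition 4.3]{ss1}. We show that the equality is equivalent to a weak separation property of $\Gamma$. It follows that it holds at the Borel levels and for $\bfSig^1_1$ and $\bfSig^1_2$. For each $n\geq3$ we prove that the equality for $\bfSig^1_n$ is independent of ZFC. That proof adapts the method by which Harrington \cite{ha} and Kanovei and Lyubetsky \cite{kl} made the projective separation theorems fail.

Section \ref{prelim} fixes notation, and Section \ref{technic} contains the tools. The equivalence (\ref{main}) is proved in Section \ref{relat}, and the counterexamples are built in Section \ref{limits}. Section \ref{selfdual} treats the intersections of dual levels, and Section \ref{indep} proves the independence result. Section \ref{con} lists some remaining questions.

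\section{Notation and Preliminaries}\label{prelim}

\subsection{Notation and Pointclasses}

For $p\in\calN=\omega^\omega$, let $p^{<k}$ be the prefix of $p$ of length $k$. For a finite string $\sigma$, let $\sigma\calN$ be the set of its extensions. The space $\Pomega$ of subsets of $\omega$ carries the Scott topology, and $\CBZ$ is the class of countably based $T_0$-spaces. Our reference for Descriptive Set Theory is \cite{ke}. We put
\[
 \calL=\{\bfPi^0_2,\bfSig^0_\alpha,\bfPi^0_\alpha,\bfSig^1_n,\bfPi^1_n\mid 3\leq\alpha<\omega_1,\ 1\leq n<\omega\}.
\]
In Polish spaces, each $\Gamma\in\calL$ contains $\bfPi^0_2$. It is closed under finite unions, finite intersections, and preimages under continuous functions with a $\bfPi^0_2$-domain. A union of $\Gamma$-sets lying in pairwise disjoint clopen sets is again in $\Gamma$. The levels in $\calL$ other than the $\bfSig^0_\alpha$ are closed under countable intersections, and we call them \emph{multiplicative}.

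\subsection{Admissible Representations and Pseudobases}

A \emph{representation} of a space $X$ is a partial surjection $\delta$ from $\calN$ onto $X$. It is \emph{admissible} if it is continuous and every continuous $\nu\colon A\to X$ with $A\subseteq\calN$ equals $\delta g$ for some continuous $g\colon A\to\calN$. We write
\[
 \delta[\sigma]=\delta(\sigma\calN\cap\dom(\delta)),\qquad
 \EQ(\delta)=\{(p,q)\in\dom(\delta)^2\mid\delta(p)=\delta(q)\}.
\]
The function $\rho(p)=\{i\mid\exists j\,(p(j)=i+1)\}$ is a total admissible representation of $\Pomega$. We also apply $\rho$ to finite strings.

Let $\gamma,\delta$ be admissible representations of $X$. By Kuratowski's extension theorem \cite[3.8]{ke}, there is a continuous $h\colon G\to\calN$, defined on a $\bfPi^0_2$-set $G\supseteq\dom(\gamma)$, with $\gamma=\delta h$ on $\dom(\gamma)$. We call $h$ a \emph{translation} of $\gamma$ into $\delta$.

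A \emph{pseudobase} of $X$ is a family of subsets of $X$ with the following property: if $x_m\to x\in U$ and $U$ is open, then some member $B\subseteq U$ of the family contains $x$ and almost all $x_m$. A \emph{$\QCBZ$-space} is a $T_0$-quotient of a countably based space.

\begin{proposition}\cite{sch02,sch20}
The $\QCBZ$-spaces are exactly the sequential spaces with an admissible representation, and exactly the sequential $T_0$-spaces with a countable pseudobase. Their admissible representations are quotient maps.
\end{proposition}

Following the terminology of \cite{hoy}, we call $B\subseteq X$ \emph{symbolically $\Gamma$} if $\delta^{-1}(B)\in\Gamma(\dom(\delta))$ for some admissible representation $\delta$ of $X$. Then $\nu^{-1}(B)\in\Gamma(A)$ for every continuous $\nu\colon A\to X$ with $A\subseteq\calN$, so the choice of $\delta$ is immaterial. Every set in $\Gamma(X)$ is symbolically $\Gamma$. In particular, open sets and closed sets are symbolically $\bfPi^0_2$.

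\subsection{Hierarchies of Spaces}

The class $\QCBZ(\Gamma)$ consists of the $\QCBZ$-spaces having an admissible representation $\delta$ with $\EQ(\delta)\in\Gamma(\calN^2)$. For such $\delta$ we also have $\dom(\delta)\in\Gamma(\calN)$. The class $\CBZ(\Gamma)$ consists of the spaces homeomorphic to a set in $\Gamma(\Pomega)$.

\begin{proposition}\cite[Lemma 4.4, Proposition 5.2, Theorem 6.3]{ss1}\label{ss}
Let $\Gamma\in\calL$. Then $\QCBZ(\Gamma)\cap\CBZ=\CBZ(\Gamma)$. For a subspace $S$ of $\Pomega^2\cong\Pomega$,
\[
 S\in\CBZ(\Gamma)\iff S\in\Gamma(\Pomega^2)\iff(\rho\times\rho)^{-1}(S)\in\Gamma(\calN^2).
\]
\end{proposition}

The last condition can be included because $\rho\times\rho$ restricts to an admissible representation of $S$.

\section{Main Technical Facts}\label{technic}

In this section we compare the representation given by a pseudobase with an arbitrary admissible representation. We then prepare two tools for counterexamples.

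Let $\beta=\{B_i\}_{i\in\omega}$ be a pseudobase of a $\QCBZ$-space $X$. For finite $s\subseteq\omega$ put $B_s=\bigcap_{i\in s}B_i$, with $B_\emptyset=X$.

\begin{definition}
\begin{description}
\item[\rm(1)] A set $F\subseteq\omega$ is a \emph{$\beta$-filter} if $i\in F$ whenever $B_s\subseteq B_i$ for some finite $s\subseteq F$.
\item[\rm(2)] A set $F$ \emph{describes} $x\in X$ if it is a $\beta$-filter, $x\in B_i$ for all $i\in F$, and every neighbourhood of $x$ includes $B_s$ for some finite $s\subseteq F$.
\item[\rm(3)] The space $X_\beta\subseteq\Pomega^2$ consists of the pairs $(F,F')$ such that $F$ and $F'$ describe the same point.
\end{description}
\end{definition}

Each $x$ is described by $F_x=\{i\mid x\in B_i\}$. Since $X$ is $T_0$, no set describes two points. If $\beta$ is a base, then $F_x$ is the only set describing $x$, and $x\mapsto(F_x,F_x)$ is a homeomorphism of $X$ onto $X_\beta$.

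For finite $s$, let $F+s$ be the set of all $i$ such that $B_t\subseteq B_i$ for some finite $t\subseteq F\cup s$. This is the least $\beta$-filter including $F\cup s$, and it depends continuously on $F\in\Pomega$. If $F$ describes $x$, then
\begin{equation}\label{plus}
 F+s\text{ describes }x\iff x\in B_s.
\end{equation}

Put $\delta_\beta(q)=x$ if $\rho(q)$ describes $x$. Then $\EQ(\delta_\beta)=(\rho\times\rho)^{-1}(X_\beta)$. This is a variant of Schr\"oder's standard representation \cite{sch02,sch20}, and the next lemma is essentially his.

\begin{lemma}\label{lift}
If $A\subseteq\calN$, $\nu\colon A\to X$ is continuous and $a\in A$, then the set
$\hat\nu(a)=\{i\mid\nu^{-1}(B_i)\text{ is a neighbourhood of }a\}$
describes $\nu(a)$. The representation $\delta_\beta$ is admissible.
\end{lemma}

{\bf Proof.} Clearly $\hat\nu(a)$ is a $\beta$-filter included in $F_{\nu(a)}$. Let $U\ni\nu(a)$ be open, and let $i_0,i_1,\dots$ list the indices $i$ with $B_i\subseteq U$, each infinitely often. If none is in $\hat\nu(a)$, there are $a_m\to a$ with $\nu(a_m)\notin B_{i_m}$. This contradicts the definition of a pseudobase.

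The function $\hat\nu\colon A\to\Pomega$ is continuous. Hence $\hat\nu=\rho g$ for a continuous $g$, and $\nu=\delta_\beta g$. Finally, $\delta_\beta$ is continuous because $\delta_\beta[\tau]\subseteq B_{\rho(\tau)}$ for every string $\tau$. $\Box$

The next lemma is the key to the positive results. Its model is de Brecht's argument in \cite[Theorem 6.3(2)]{ss1}, which extends a translation and compares its input and output in $\Pomega$. The new point is that the convergence of a filter, although defined by a quantifier over all open sets, can be certified by countably many inclusions.

\begin{lemma}\label{key}
Let $\delta$ be any admissible representation of $X$. There is a translation $h\colon G\to\calN$ of $\delta_\beta$ into $\delta$ such that
\[
 \dom(\delta_\beta)=\{q\in G\mid h(q)\in\dom(\delta)\text{ and }\delta h(q)\in B_i\text{ for all }i\in\rho(q)\}.
\]
\end{lemma}

{\bf Proof.} Take any translation $h\colon G_0\to\calN$. Let $G$ be the set of all $q\in G_0$ such that $\rho(q)$ is a $\beta$-filter and
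\begin{equation}\label{cert}
 \forall k\,\exists m\quad B_{\rho(q^{<m})}\subseteq\delta[h(q)^{<k}].
\end{equation}
The inclusion depends only on the two strings $q^{<m}$ and $h(q)^{<k}$. So $G\in\bfPi^0_2(\calN)$, however complicated the sets $B_i$ are.

Let $q\in\dom(\delta_\beta)$ and $k\in\omega$. Choose $m$ with $h(q^{<m}\calN\cap G_0)\subseteq h(q)^{<k}\calN$. Every $y\in B_{\rho(q^{<m})}$ has a $\delta_\beta$-name $q'$ extending $q^{<m}$, namely $q^{<m}$ followed by a $\rho$-name of $F_y$. Hence $y=\delta h(q')\in\delta[h(q)^{<k}]$. This proves $q\in G$, and the inclusion from left to right follows.

Conversely, let $q$ be in the right-hand side and put $x=\delta h(q)$. By continuity of $\delta$, every neighbourhood of $x$ includes some $\delta[h(q)^{<k}]$. By (\ref{cert}) it includes some $B_{\rho(q^{<m})}$. Thus $\rho(q)$ describes $x$. So $h|_G$ is as required. $\Box$

The first tool for counterexamples adds one point to a space. Let $Y$ be a $\QCBZ$-space and let $\pi$ be a continuous function from $Y$ to a metrisable space $Z$. Let $Z=Z_0\supseteq Z_1\supseteq\cdots$ have empty intersection, and put $T_m=\pi^{-1}(Z_m)$. We topologise $Y^+=Y\sqcup\{\infty\}$ as follows: $O$ is open if $O\cap Y$ is open in $Y$ and, in case $\infty\in O$, some $T_m$ is included in $O$.

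\begin{lemma}\label{point}
\begin{description}
\item[\rm(1)] A sequence converges to $\infty$ iff it is eventually in each $T_m\cup\{\infty\}$.
\item[\rm(2)] Let $\gamma$ be an admissible representation of $Y$. Let $C_0=\dom(\gamma)$, and suppose that for each $m$ there is $m'$ with $\gamma^{-1}(T_{m'})\subseteq C_m\subseteq\gamma^{-1}(T_m)$. Then
\[
 \delta(0^\omega)=\infty,\qquad\delta(0^m1p)=\gamma(p)\quad(p\in C_m)
\]
defines an admissible quotient representation of $Y^+$. In particular, $Y^+$ is a $\QCBZ$-space. If $\EQ(\gamma)$ and all $C_m$ are in $\Gamma\in\calL$, then $Y^+\in\QCBZ(\Gamma)$.
\item[\rm(3)] For every pseudobase $\{B_i\}_{i\in\omega}$ of $Y^+$ there are a finite $s$ and $m\geq1$ with $T_m\subseteq B_s\cap Y\subseteq T_1$.
\end{description}
\end{lemma}

We write $\gamma^+$ for the representation in (2) given by $C_m=\gamma^{-1}(T_m)$.

{\bf Proof.} (1) It suffices to show that a sequence $y_j\in Y\setminus T_m$ does not converge to $\infty$. We may assume that $\{\pi(y_j)\}_j$ either converges or has no convergent subsequence. The closure $K$ of its range then has at most one point in $Z_m$, so it misses some $Z_{m'}$. Thus $Y^+\setminus\pi^{-1}(K)$ is a neighbourhood of $\infty$ containing no $y_j$.

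(2) Since $\gamma$ is a quotient map, $\delta^{-1}(O)$ is open iff $O\cap Y$ is open and, in case $\infty\in O$, almost all $\gamma(C_m)$ are included in $O$. This says that $O$ is open. So $\delta$ is a quotient map onto the $T_0$-space $Y^+$.

Let $\nu\colon A\to Y^+$ be continuous, where $A\subseteq\calN$. On the open set $A'=\nu^{-1}(Y)$ we have $\nu=\gamma g$ with $g$ continuous. For $a\in A'$, let $\tau(a)$ be the shortest prefix $\tau$ of $a$ with $A\cap\tau\calN\subseteq A'$. Let $m(a)$ be the largest $m\leq|\tau(a)|$ with $g(A\cap\tau(a)\calN)\subseteq C_m$. Put $f(a)=0^{m(a)}1g(a)$ on $A'$ and $f(a)=0^\omega$ elsewhere. Then $\nu=\delta f$, and $f$ is continuous on $A'$.

Now let $a\in A\setminus A'$ and $m\in\omega$. By (1), $a$ has a prefix $\sigma$ of length at least $m$ with $\nu(A\cap\sigma\calN)\subseteq T_{m'}\cup\{\infty\}$. For $b\in A'\cap\sigma\calN$ the string $\tau(b)$ extends $\sigma$, so $m(b)\geq m$. Hence $f$ is continuous at $a$, and $\delta$ is admissible. Under the last assumption of (2), $\EQ(\delta)$ consists of one point and countably many $\Gamma$-sets lying in disjoint clopen sets, so it is in $\Gamma$.

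(3) Lemma \ref{lift}, applied to $\gamma^+$ at $0^\omega$, shows that $F=\{i\mid\exists m\,(T_m\cup\{\infty\}\subseteq B_i)\}$ describes $\infty$. Put $s_j=\{i\in F\mid i<j\}$. Every sequence $y_j\in B_{s_j}$ converges to $\infty$. By (1), some $B_{s_j}$ is therefore included in $T_1\cup\{\infty\}$. It also includes some $T_m$. $\Box$

The second tool is a form of M\'atrai's Baire category tests for Borel classes \cite{ma}. We prove the version that we need.

\begin{lemma}\label{test}
For $1\leq\alpha<\omega_1$ there are a zero-dimensional Polish space $W$, a set $P\in\bfPi^0_\alpha(W)$, non-empty Polish spaces $I,J$, and continuous functions $a\colon I\to P$ and $b\colon J\to W\setminus P$ such that:
\begin{description}
\item[\rm(1)] if $E\in\bfSig^0_\alpha(W)$ and $a^{-1}(E)$ is non-meagre, then so is $b^{-1}(E)$;
\item[\rm(2)] if $E\in\bfPi^0_\alpha(W)$ and $b^{-1}(E)$ is comeagre, then so is $a^{-1}(E)$.
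\end{description}
\end{lemma}

{\bf Proof.} The two assertions are equivalent by complementation. For $\alpha=1$, let $W$ be a convergent sequence with its limit, let $I=P$ consist of the limit, and let $J=W\setminus P$.

For $\alpha>1$, choose $1\leq\alpha_0\leq\alpha_1\leq\cdots$ with $\sup_k(\alpha_k+1)=\alpha$, and take data $W_k,P_k,I_k,J_k$ for $\alpha_k$. Put
\[
 W=\prod_kW_k,\quad P=\prod_k(W_k\setminus P_k),\quad I=\prod_kJ_k,\quad
 J=\bigsqcup_m\Big(I_m\times\prod_{k\neq m}J_k\Big),
\]
and define $a,b$ coordinatewise. Let $E$ be as in (1). Then $E$ has a $\bfPi^0_\xi$-subset $E'$, with $\xi<\alpha$, such that $a^{-1}(E')$ is comeagre in a non-empty basic open set. For large $m$ this open set has the form $J_m\times O$, and $\alpha_m\geq\xi$. By the Kuratowski-Ulam theorem \cite[8.41]{ke}, for comeagre many $t\in O$ the section of $a^{-1}(E')$ at $t$ is comeagre in $J_m$. For these $t$, assertion (2) for $\alpha_m$ shows that the section of $b^{-1}(E')$ at $t$ is comeagre in $I_m$. Hence $b^{-1}(E')$ is comeagre in $I_m\times O$. $\Box$

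\section{Relating the Hierarchies}\label{relat}

We can now compare the level of an arbitrary $\QCBZ$-space $X$ with that of the countably based space $X_\beta$.

\begin{theorem}\label{th:main}
Let $X$ be a $\QCBZ$-space, let $\beta=\{B_i\}_{i\in\omega}$ be a pseudobase of $X$, and let $\Gamma\in\calL$.
\begin{description}
\item[\rm(1)] If all $B_i$ are symbolically $\bfPi^0_2$, then $X\in\QCBZ(\Gamma)$ iff $X_\beta\in\CBZ(\Gamma)$.
\item[\rm(2)] In general, $X_\beta\in\CBZ(\Gamma)$ implies that $X\in\QCBZ(\Gamma)$ and that all $B_i$ are symbolically $\Gamma$. If $\Gamma$ is multiplicative, the converse holds as well.
\end{description}
\end{theorem}

{\bf Proof.} By Proposition \ref{ss}, $X_\beta\in\CBZ(\Gamma)$ iff $\EQ(\delta_\beta)\in\Gamma(\calN^2)$. Assume that this holds. Then $X\in\QCBZ(\Gamma)$ by Lemma \ref{lift}. Given $i$, choose a continuous $e\colon\calN\to\calN$ with $\rho e(q)=\rho(q)+\{i\}$. By (\ref{plus}),
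\[
 \delta_\beta^{-1}(B_i)=\{q\mid(q,e(q))\in\EQ(\delta_\beta)\},
\]
so $B_i$ is symbolically $\Gamma$.

For the remaining implications, put $\Lambda=\bfPi^0_2$ in case (1) and $\Lambda=\Gamma$ in case (2). Let $\delta$ be an admissible representation of $X$ with $\EQ(\delta)\in\Gamma(\calN^2)$. Choose $L_i\in\Lambda(\calN)$ with $\delta^{-1}(B_i)=L_i\cap\dom(\delta)$, and let $h\colon G\to\calN$ be given by Lemma \ref{key}. Since $\Lambda$ is multiplicative, the set
\[
 H=\{q\in G\mid\forall i\,(i\notin\rho(q)\text{ or }h(q)\in L_i)\}
\]
is in $\Lambda(\calN)$. By Lemma \ref{key},
\begin{equation}\label{red}
 \EQ(\delta_\beta)=\{(q,q')\in H^2\mid(h(q),h(q'))\in\EQ(\delta)\}.
\end{equation}
Therefore $\EQ(\delta_\beta)\in\Gamma(\calN^2)$. $\Box$

\begin{remark}
If $\beta$ is a base, then $X_\beta\cong X$, and (1) is Theorem 6.3 of \cite{ss1}. In case (1), equation (\ref{red}) shows that $\EQ(\delta_\beta)$ is a preimage of \emph{every} $\EQ(\delta)$ under a continuous function with a $\bfPi^0_2$-domain. So $\delta_\beta$ has least complexity with respect to every pointclass closed under such preimages, including the non-zero hyperprojective levels of \cite{ss2}.
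\end{remark}

The hypothesis of (1) holds for spaces with a countable pseudobase of closed sets, which were studied by Normann \cite{no}. We recall a familiar source of such spaces.

\begin{proposition}
If the topology of a $\QCBZ$-space $X$ is the sequentialization of a regular topology $\tau$, then $X$ has a countable pseudobase of closed sets.
\end{proposition}

{\bf Proof.} Let $\{B_i\}_i$ be a pseudobase of $X$. We show that the finite intersections of the $\tau$-closures $\overline{B}_i$ form a pseudobase. Let $x_m\to x\in U$ with $U$ open in $X$. Let $C_j$ be the intersection of those $\overline{B}_i$, $i<j$, that contain $x$ and almost all $x_m$. By regularity, every $\tau$-neighbourhood of $x$ includes some $C_j$. So every sequence $y_j\in C_j$ converges to $x$ in $\tau$, hence in $X$. It follows that some $C_j$ is included in $U$. $\Box$

The exponential $Y^X$ in $\QCBZ$ carries the sequentialization of the compact-open topology (see \cite{ss1}), and the latter is regular if $Y$ is. Thus Theorem \ref{th:main}(1) applies to all such exponentials, in particular to the continuous functionals of finite types over $\omega$ or $\mathbb{R}$.

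In the following two cases no hypothesis on $X$ is needed.

\begin{theorem}\label{th:sigma}
Let $X$ be a $\QCBZ$-space, and let $\Gamma$ be either $\bfSig^1_n$ with $n\geq1$ or the class of all Borel sets. Then $X\in\QCBZ(\Gamma)$ iff $X_\beta\in\CBZ(\Gamma)$ for some countable pseudobase $\beta$.
\end{theorem}

{\bf Proof.} Countably many Borel sets lie in a single class $\bfPi^0_\alpha$. So by Theorem \ref{th:main}(2) it suffices, given an admissible $\delta$ with $\EQ(\delta)\in\Gamma(\calN^2)$, to find a countable pseudobase of symbolically $\Gamma$ sets.

By admissibility, every convergent sequence and its limit lift to a convergent sequence of names and its limit. Hence the sets $\delta[\sigma]$ form a pseudobase $\beta$. The set $\delta^{-1}(\delta[\sigma])$ is a projection of $\EQ(\delta)\cap(\sigma\calN\times\calN)$. This settles the case $\Gamma=\bfSig^1_n$.

In the Borel case the members of $\beta$ are symbolically analytic. Let $h\colon G\to\calN$ translate $\delta_\beta$ into $\delta$, and let $g$ translate $\delta$ into $\delta_\beta$. Consider strings $\tau,\sigma$ with $h(\tau\calN\cap G)\subseteq\sigma\calN$, and put $s=\rho(\tau)$. Choose a continuous $e\colon\dom(\delta)\to\tau\calN$ with $\rho e(p)=\rho g(p)+s$. By (\ref{plus}), the Borel set
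\[
 C=\{p\in\dom(\delta)\mid e(p)\in G\text{ and }(p,he(p))\in\EQ(\delta)\}
\]
satisfies $\delta^{-1}(B_s)\subseteq C\subseteq\delta^{-1}(\delta[\sigma])$. The analytic sets $\delta^{-1}(B_s)$ and $\delta^{-1}(\delta(\dom(\delta)\setminus C))$ are disjoint and $\EQ(\delta)$-invariant, so an invariant Borel set separates them \cite[14.14]{ke}. This gives a symbolically Borel set $P_{\tau,\sigma}$ with $B_s\subseteq P_{\tau,\sigma}\subseteq\delta[\sigma]$.

These sets form a pseudobase. Indeed, let $x_m\to x\in U$ with $U$ open, and take $\delta_\beta$-names $q_m\to q$ of these points. Choose a prefix $\sigma$ of $h(q)$ with $\delta[\sigma]\subseteq U$, and then a prefix $\tau$ of $q$ as above. The set $P_{\tau,\sigma}\subseteq U$ contains $x$ and almost all $x_m$. $\Box$

\section{Limits of the Relationship}\label{limits}

Here we show that Theorem \ref{th:sigma} fails at every other level. In particular, Theorem \ref{th:main}(1) needs some hypothesis even if the pseudobase may be chosen freely.

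\begin{theorem}\label{th:sharp}
Let $\Gamma\in\calL$ be different from all $\bfSig^1_n$. There is a space $X\in\QCBZ(\Gamma)$ that has no countable pseudobase of symbolically $\Gamma$ sets. Hence $X_\beta\notin\CBZ(\Gamma)$ for every countable pseudobase $\beta$. If $\Gamma$ is a Borel level, $X$ can be chosen Hausdorff.
\end{theorem}

The points of the example have a height. From a name, the height can be estimated to within one by $\Gamma$-conditions. But no $\Gamma$-condition that depends only on the point separates the large heights from height zero.

{\bf Proof.} We first choose a zero-dimensional Polish space $W$, a set $U\in\Gamma_c(W)$, and a set $R\subseteq W\times\calN$ whose projection to $W$ is $U$.

If $\Gamma$ is $\bfSig^0_\alpha$ or $\bfPi^0_\alpha$, take $W,P$ from Lemma \ref{test}, and put $U=P$ or $U=W\setminus P$, respectively. By \cite[13.7 and 15.2]{ke}, we can take $R$ to be closed and to be the graph of a Borel function on $U$.

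If $\Gamma=\bfPi^1_n$, put $W=\omega\times\calN$ and let $\mathcal{U}\subseteq\calN\times W$ be a $\bfSig^1_n$-set universal for $\bfSig^1_n(W)$. Put $U=\{(j,e)\mid(e,(j,e))\in\mathcal{U}\}$, and take $R$ in $\bfPi^1_{n-1}$ (closed, if $n=1$).

Say that $p\in\calN$ \emph{lists} $w\in\calN$ if $\rho(p)=\{\langle r,w(r)\rangle\mid r\in\omega\}$. The elements $p$ that list some $w$ form a $\bfPi^0_2$-set, on which $w$ depends continuously on $p$. Hence
\[
 R'=\{(u,p)\mid p\text{ lists some $w$ with }(u,w)\in R\}
\]
is in $\Gamma$. In the projective case it is in $\bfDel^1_n$.

\medskip\noindent\emph{The space.}
Let $Z\subseteq\bigsqcup_{k\geq1}W^k$ consist of the tuples $z=(z_0,\dots,z_{k-1})$ for which $\{j\mid z_j\in U\}$ is an initial segment $\{0,\dots,\ell-1\}$. We call $\ell=\ell(z)$ the \emph{height} of $z$. Let $Y$ be the set of all pairs $y=(z,\{w_j\}_{j<\ell(z)-1})$ with $z\in Z$ and $(z_j,w_j)\in R$. Put $\pi(y)=z$. We regard $w_j$ as a function on $Y_j=\{y\mid\ell(\pi(y))\geq j+2\}$.

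A \emph{name} is a pair $(z,p)\in W^k\times\calN^k$ such that
\[
 z_{j+1}\notin U\ \text{ or }\ (z_j,p_j)\in R'\qquad\text{for all }j<k-1.
\]
This condition implies $z\in Z$. Let $\gamma(z,p)$ be the point over $z$ whose $w_j$ is listed by $p_j$ for each $j<\ell(z)-1$. We identify $\bigsqcup_kW^k\times\calN^k$ with a closed subspace of $\calN$, and give $Y$ the quotient topology of $\gamma$. Then $\pi$ is continuous. Two names $(z,p),(z',p')$ denote the same point iff $z=z'$ and, for all $j<k-1$, either $z_{j+1}\notin U$ or $\rho(p_j)=\rho(p'_j)$. Thus $\EQ(\gamma)$ is in $\Gamma$.

Each $w_j$ is sequentially continuous on $Y_j$. Otherwise there are $y_i\to y$ in $Y_j$ and $r\in\omega$ with $w_j(y_i)(r)\neq w_j(y)(r)$ for all $i$. Let $K$ be the compact set formed by $\pi(y)$ and all $\pi(y_i)$. The set
\[
 \{y'\in\pi^{-1}(K)\mid w_j(y')(r)\neq w_j(y)(r)\}
\]
has a closed preimage in $\dom(\gamma)$, so it is closed. It contains all $y_i$ but not $y$, a contradiction. It follows that a constant sequence in $Y$ has only one limit. So $Y$ is $T_1$, and hence a $\QCBZ$-space.

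To see that $\gamma$ is admissible, let $\nu\colon A\to Y$ be continuous, where $A\subseteq\calN$. Splitting $A$ into clopen pieces, we may assume $\pi\nu(A)\subseteq W^k$. Let $F_j(t)$ be the set of all $\langle r,v\rangle$ such that $w_j(\nu(t'))(r)=v$ for all $t'\in\nu^{-1}(Y_j)$ in some neighbourhood of $t$. Then $F_j\colon A\to\Pomega$ is continuous, so $F_j=\rho g_j$ with $g_j$ continuous. By the previous paragraph, $g_j(t)$ lists $w_j(\nu(t))$ whenever $\nu(t)\in Y_j$. Hence $\nu(t)=\gamma(\pi\nu(t),(g_0(t),\dots,g_{k-1}(t)))$.

Let $X=Y^+$ be formed with $Z_m=\{z\mid\ell(z)\geq m\}$. For $m\geq1$, let $C_m$ be the set of names with $k\geq m$ and $(z_{m-1},p_{m-1})\in R'$. Then $C_m$ is in $\Gamma$ and
$\gamma^{-1}(T_{m+1})\subseteq C_m\subseteq\gamma^{-1}(T_m)$.
By Lemma \ref{point}(2), $X\in\QCBZ(\Gamma)$. The sets $\pi^{-1}(Z\cap W^k)$ are clopen in $X$. In the Borel case $\pi$ is injective, so $X$ is Hausdorff.

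Suppose now that $X$ has a countable pseudobase of symbolically $\Gamma$ sets. By Lemma \ref{point}(3), there are $k\geq1$ and $E\subseteq Y$ with
\[
 T_k\subseteq E\subseteq T_1\quad\text{and}\quad\gamma^{-1}(E)\in\Gamma(\dom(\gamma)).
\]
We derive a contradiction using only tuples of length $k$.

\medskip\noindent\emph{The Borel case.}
Let ``large'' mean non-meagre if $\Gamma=\bfSig^0_\alpha$ and comeagre if $\Gamma=\bfPi^0_\alpha$. In the second case, interchange the roles of $(I,a)$ and $(J,b)$ in Lemma \ref{test}. In both cases we then have $a\colon I\to U$ and $b\colon J\to W\setminus U$, and a $\Gamma$-subset of $W$ with large $a$-preimage has large $b$-preimage.

For $\ell\leq k$, each $t\in I^\ell\times J^{k-\ell}$ gives through $a$ and $b$ a tuple $z$ of height $\ell$, and hence a unique point of $Y$. Let $A_\ell$ be the set of those $t$ for which this point is in $E$. It is Borel, since a name of the point can be chosen as a Borel function of $t$. We have $A_k=I^k$ and $A_0=\emptyset$. So it suffices to show that if $A_\ell$ is large and $\ell\geq1$, then $A_{\ell-1}$ is large.

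Fix $t_j$, and thereby $z_j$, for all $j\neq\ell-1$. Fix $p\in\calN^k$ with $(z_j,p_j)\in R'$ for $j<\ell-1$. Then $(z,p)$ is a name for \emph{every} value $z_{\ell-1}\in W$. So the values $z_{\ell-1}$ that give a point of $E$ form a $\Gamma$-subset of $W$. Consequently, if the section of $A_\ell$ at the fixed coordinates is large in $I$, then that of $A_{\ell-1}$ is large in $J$. The claim follows by the Kuratowski-Ulam theorem.

\medskip\noindent\emph{The projective case.}
Choose a $\bfSig^1_n$-set $D$ with $D\cap\dom(\gamma)=\gamma^{-1}(Y\setminus E)$. For $j<k$ define the $\bfSig^1_n$-set
\[
 A_j=\{z\in W^k\mid\exists p\in\calN^k\,\big((z,p)\in D\text{ and }(z_i,p_i)\in R'\text{ for all }i<j\big)\}.
\]
Put $z(e)=((0,e),\dots,(k-1,e))$. Let $e_0$ be a $\mathcal{U}$-index of the set $\{(j,e)\mid j<k,\ z(e)\in A_j\}$. Then $z=z(e_0)$ satisfies
\[
 z_j\in U\iff z\in A_j\qquad(j<k).
\]
Since $A_0\supseteq A_1\supseteq\cdots$, we have $z\in Z$. Let $\ell$ be its height.

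Some point $y$ over $z$ lies outside $E$. For $\ell=0$ this holds because $E\subseteq T_1$. For $\ell>0$, any witness $p$ for $z\in A_{\ell-1}$ gives a name $(z,p)\in D$ of such a point. Since $T_k\subseteq E$, it follows that $\ell<k$.

If $\ell>0$, we may change the component $p_{\ell-1}$ of a name of $y$ without changing $y$. So in either case $y$ has a name $(z,p)$ with $(z_i,p_i)\in R'$ for all $i<\ell$. This name is in $D$. Hence $z\in A_\ell$ and $z_\ell\in U$, contrary to the definition of $\ell$. $\Box$

\section{Self-Dual Levels and Optimal Representations}\label{selfdual}

Call an admissible representation $\delta$ of $X$ \emph{optimal} if $\EQ(\delta)\in\Gamma(\calN^2)$ for every $\Gamma\in\calL$ with $X\in\QCBZ(\Gamma)$. The representation $\delta_\beta$ in Theorem \ref{th:main}(1) is optimal. In this section we ask whether every $\QCBZ$-space has an optimal representation, possibly of another form.

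\begin{definition}
Let $\Gamma\in\calL$ be a $\bfSig$-level and let $\Delta=\Gamma\cap\Gamma_c$. An \emph{alternating chain of length $k$} is a sequence $S_0\subseteq\dots\subseteq S_k\subseteq\calN$ with $S_i\in\Gamma(\calN)$ for even $i$ and $S_i\in\Gamma_c(\calN)$ for odd $i$. It \emph{splits} if $S_0\subseteq D\subseteq S_k$ for some $D\in\Delta(\calN)$. We say that $\Gamma$ has the \emph{chain property} if, for some $k$, all alternating chains of length $k$ split.
\end{definition}

If any two disjoint $\Gamma$-sets are separated by a $\Delta$-set, the chain property holds with $k=1$. If the same is true of $\Gamma_c$-sets, it holds with $k=2$.

\begin{theorem}\label{th:delta}
For a $\bfSig$-level $\Gamma\in\calL$, we have $\QCBZ(\Gamma)\cap\QCBZ(\Gamma_c)=\QCBZ(\Delta)$ iff $\Gamma$ has the chain property. If the equality fails, it fails for a Hausdorff space.
\end{theorem}

{\bf Proof.} Suppose that all alternating chains of length $k$ split. Let $\delta_0,\delta_1$ be admissible representations of $X$ with $\EQ(\delta_0)$ in $\Gamma$ and $\EQ(\delta_1)$ in $\Gamma_c$. Put $\delta_{i+2}=\delta_i$, and let $f_i$ translate $\delta_i$ into $\delta_{i+1}$. Put $h_0=\mathit{id}$ and $h_{i+1}=f_ih_i$. The set $G=\dom(h_{k+1})$ is $\bfPi^0_2$ and includes $\dom(\delta_0)$. The sets
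\[
 S_i=\{p\in G\mid h_i(p)\in\dom(\delta_i)\}\qquad(i\leq k+1)
\]
form an alternating chain with $S_0=\dom(\delta_0)$, and $\delta_{i+1}h_{i+1}$ agrees with $\delta_ih_i$ on $S_i$ for $i\leq k$.

Choose $D\in\Delta(\calN)$ with $S_0\subseteq D\subseteq S_k$. The restriction $\delta$ of $\delta_kh_k$ to $D$ is a continuous extension of $\delta_0$, so it is admissible. For both $i=k$ and $i=k+1$ we have
\[
 \EQ(\delta)=D^2\cap(h_i\times h_i)^{-1}(\EQ(\delta_i)).
\]
Hence $\EQ(\delta)$ is in $\Gamma$ and in $\Gamma_c$, and $X\in\QCBZ(\Delta)$.

Conversely, suppose that for each $k$ there is an alternating chain $S^k_0\subseteq\dots\subseteq S^k_{2k}$ that does not split. Let $X=Y^+$, where $Y=Z=T_0=\omega\times\calN$, $\pi=\mathit{id}$ and
\[
 T_{m+1}=\bigcup_{k\geq m}\{k\}\times S^k_{2k-m}.
\]
The sets $\{k\}\times\calN$ are clopen in $X$, so $X$ is Hausdorff. Let $\gamma\colon\calN\to Y$ be a homeomorphism. The sets $T_1,T_2,\dots$ lie alternately in $\Gamma$ and $\Gamma_c$. Lemma \ref{point}(2), with $C_m=\gamma^{-1}(T_{2m+1})$ and then with $C_m=\gamma^{-1}(T_{2m})$ for $m\geq1$, gives $X\in\QCBZ(\Gamma)\cap\QCBZ(\Gamma_c)$.

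Suppose that $X$ has an admissible representation $\delta$ with $\EQ(\delta)$ in $\Delta$. Let $h\colon G\to\calN$ translate $\gamma^+$ into $\delta$. By Lemma \ref{point}(1), $h(0^\omega)$ has a prefix $\sigma$ with $\delta[\sigma]\subseteq T_1\cup\{\infty\}$. Choose $m\geq1$ with $h(0^m\calN\cap G)\subseteq\sigma\calN$. The $\Delta$-set
\[
 C=\{\gamma(p)\mid0^m1p\in G\text{ and }(h(0^m1p),h(1p))\in\EQ(\delta)\}
\]
satisfies $T_m\subseteq C\subseteq T_1$. Its section at $k=m$ lies between $S^m_0$ and $S^m_{2m}$, a contradiction. $\Box$

\begin{corollary}\label{c:delta}
\begin{description}
\item[\rm(1)] For $2\leq\alpha<\omega_1$ we have $\QCBZ(\bfSig^0_\alpha)\cap\QCBZ(\bfPi^0_\alpha)=\QCBZ(\bfDel^0_\alpha)$.
\item[\rm(2)] For $n=1,2$ we have $\QCBZ(\bfSig^1_n)\cap\QCBZ(\bfPi^1_n)=\QCBZ(\bfDel^1_n)$. Under $V=L$ or projective determinacy this holds for all $n\geq1$.
\item[\rm(3)] Every space in $\QCBZ(\bfSig^1_2)\cup\QCBZ(\bfPi^1_2)$ has an optimal representation. All $\QCBZ$-spaces have one iff all $\bfSig^1_n$ have the chain property.
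\end{description}
\end{corollary}

{\bf Proof.} Separation holds for $\bfPi^0_\alpha$ with $\alpha\geq2$, for $\bfSig^1_1$ and for $\bfPi^1_2$. Under $V=L$ or projective determinacy it holds for one of $\bfSig^1_n,\bfPi^1_n$, for each $n$ (see \cite{ke,mo}). This proves (1) and (2), except for $\alpha=2$.

For $\alpha=2$, let $\delta,\gamma$ be admissible representations of $X$ with $\EQ(\delta)$ in $\bfPi^0_2$ and $\EQ(\gamma)$ in $\bfSig^0_2$. Since $\dom(\delta)$ is a zero-dimensional Polish space, we may assume that it is closed in $\calN$. Then $\EQ(\delta)$ is a preimage of $\EQ(\gamma)$ under a continuous function with closed domain, so it is also in $\bfSig^0_2$.

For (3), consider the set of all $\Gamma\in\calL$ with $X\in\QCBZ(\Gamma)$. If it is empty or has a least element, then $X$ has an optimal representation. Otherwise it has exactly two minimal elements $\Gamma,\Gamma_c$, and $\delta$ is optimal iff $\EQ(\delta)$ is in $\Gamma\cap\Gamma_c$. Now apply Theorem \ref{th:delta}. $\Box$

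\section{The Higher Levels of the Luzin Hierarchy}\label{indep}

Finally, we show that the restriction to $n\leq2$ in Corollary \ref{c:delta}(2) cannot be removed in ZFC.

\begin{theorem}\label{th:indep}
For each $n\geq3$ there is a generic extension of $L$ in which $\bfSig^1_n$ does not have the chain property. Hence, if ZFC is consistent, the equality
\[
 \QCBZ(\bfSig^1_n)\cap\QCBZ(\bfPi^1_n)=\QCBZ(\bfDel^1_n)
\]
is independent of ZFC, and so is the existence of optimal representations for all $\QCBZ$-spaces.
\end{theorem}

In such a model, separation fails for both $\bfSig^1_n$ and $\bfPi^1_n$. Models of that failure are due to Harrington \cite{ha} for $n=3$ and to Kanovei and Lyubetsky \cite{kl} for all $n\geq3$. We follow their plan: build in $L$ a definable but sufficiently generic product forcing, and then keep a generic set of its factors. Like Harrington, we use almost disjoint coding \cite{js}. Lemmas \ref{switch} and \ref{elem} are the counterparts of properties (I) and (III) in \cite[Section 2]{kl}. What we add is the alternating choice of factors in the last step.

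We use standard facts about forcing and absoluteness \cite{je}. Let $\mathit{HC}$ be the set of hereditarily countable sets. A property of its members that is $\Pi^1_1$ in their codes is $\Delta_1$ over $\mathit{HC}$. For $m\geq1$, a set of reals that is $\Sigma_m$ over $\mathit{HC}$ is $\bfSig^1_{m+1}$.

\subsection{The Coding Forcing}

Fix $n\geq3$. In this subsection we work in $L$, and $\Sigma_m,\Pi_m,\Delta_m$ refer to definability with parameters over $\mathit{HC}=L_{\omega_1}$. Put $K=2^\omega\cap L$, $\Xi=K\times\omega$ and $\Xi_0=K\times\{0\}$. Let $\bbC$ be the set of countable partial functions from $\Xi\times K$ to $2$, ordered by extension.

Let $\bbP$ consist of the pairs $p=(s,F)$ such that $s$ is a finite partial function from $\Xi\times2^{<\omega}$ to $2$, the set $F\subseteq\Xi\times K\times\omega$ is finite, and there are no $(\xi,f,m)\in F$ and $j\geq m$ with $s(\xi,f^{<j})=1$. We write $q\leq p$ if $q$ includes $p$ componentwise. Thus conditions are compatible iff their union is a condition.

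For a partial function $d$ from $\Xi\times K$ to $2$, let $\bbP(d)$ be the set of conditions with $d(\xi,f)=1$ for all $(\xi,f,m)\in F$. Let $\bbP^*(d)$ be the set of those for which all these values are $1$ or undefined. If $d\subseteq c$, then $\bbP(d)\subseteq\bbP(c)\subseteq\bbP^*(d)$. The \emph{support} of an object is the set of indices $\xi\in\Xi$ occurring in it.

For $d\in\bbC$, a \emph{$d$-term} is a countable set $\dot x\subseteq\bbP(d)\times\omega\times\omega$ such that, for each $i$:
\begin{itemize}
\item if $(p,i,v),(p',i,v')\in\dot x$ and $v\neq v'$, then $p$ and $p'$ are incompatible;
\item every member of $\bbP^*(d)$ is compatible with some $p$ occurring in a triple $(p,i,v)\in\dot x$.
\end{itemize}
For every $c\supseteq d$, such a term is a $\bbP(c)$-name for a real, where $(p,i,v)\in\dot x$ means that $p$ forces $x(i)=v$. A $d$-term is an $e$-term for all $e\supseteq d$ in $\bbC$. Reals of $L$ have terms with empty support. In the second clause only the restriction of a condition to the countable support of $\dot x$ matters. So this clause is $\Pi^1_1$ in the codes, and being a $d$-term is a $\Delta_1$ relation.

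A \emph{closed formula} $\theta$ says that all prefixes of a tuple of reals lie in a given tree. For $\theta$ with terms substituted for its variables, write $p\Vdash_0\theta$ if no finite set of triples from the terms determines a prefix outside the tree while its conditions have a common extension with $p$. This relation is $\Delta_1$. For $d$-terms and $p\in\bbP(c)$ with $c\supseteq d$, it holds iff $p$ forces $\theta$ in $\bbP(c)$.

We read a real $r$ as a subset of $2^{<\omega}$ by a fixed enumeration of strings. Let $\fin_m(r,f)$ be the closed formula $\forall j\geq m\,(f^{<j}\notin r)$. We need the following four families of subsets of $\bbC$.
\begin{description}
\item[\rm(D0)] For $(\xi,f)\in\Xi\times K$: the set of $e$ with $(\xi,f)\in\dom(e)$.
\item[\rm(D1)] For countable $A\subseteq\bbP$: the set of $e$ such that either some member of $\bbP(e)$ is incompatible with all members of $A$, or every member of $\bbP^*(e)$ is compatible with some member of $A$.
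\item[\rm(D2)] For $d\in\bbC$, $p\in\bbP(d)$, a $d$-term $\dot r$, and $\xi$ outside the support of $\dot r$: the set of $e$ that are incompatible with $d$ or satisfy one of the following for some $f\in K$.
\begin{description}
\item[\rm(i)] $e(\xi,f)=0$, and $q\Vdash_0\fin_m(\dot r,f)$ for some $m$ and some $q\leq p$ in $\bbP(e)$.
\item[\rm(ii)] $e(\xi,f)=1$, and $q\Vdash_0\fin_m(\dot r,f)$ for no $m$ and no $q\leq p$ in $\bbP^*(e)$.
\end{description}
\item[\rm(D3)] For $d\in\bbC$ and countable $S'\subseteq S\subseteq\Xi$ with the support of $d$ included in $S$: the set of $e$ that are incompatible with $d$ or include copies $\pi_jd$, $j\in\omega$, of the following kind. Each $\pi_j\colon S\to\Xi$ is an injection fixing $S'$ pointwise, and the sets $\pi_j(S\setminus S')$ are pairwise disjoint subsets of $\Xi_0\setminus S$.
\end{description}

\begin{lemma}\label{generic}
There is a total $\Delta_{n-2}$ function $c\colon\Xi\times K\to2$ that extends a member of each set in {\rm(D0)--(D3)}. If $n\geq4$, it can be chosen so that, for every $\Sigma_{n-3}$ set $D\subseteq\bbC$, some countable $d\subseteq c$ either lies in $D$ or has no extension in $D$.
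\end{lemma}

{\bf Proof.} The sets in (D0)--(D3) are uniformly $\Sigma_1$, and their parameters range over $\Delta_1$ sets. Here the quantifiers over $\bbP^*(e)$ are treated as above.

These sets are dense. This is clear for (D0). For (D1) it holds because each member of $\bbP^*(e)$ lies in $\bbP(e')$ for some $e'\supseteq e$. For (D2) and (D3) it suffices to extend a given $e_0\supseteq d$. In (D3), choose the sets $\pi_j(S\setminus S')$ disjoint from the support of $e_0$ and take $e_0\cup\bigcup_j\pi_jd$.

In (D2), choose $f$ with $(\xi,f)\notin\dom(e_0)$, and let $e^v$ extend $e_0$ by the value $v$ at $(\xi,f)$. If $e^1$ does not satisfy (ii), there are $m$ and $q\leq p$ in $\bbP^*(e^1)$ with $q\Vdash_0\fin_m(\dot r,f)$. Replace the part of $q$ at the index $\xi$ by that of $p$. The relation $\Vdash_0$ is unaffected, since $\xi$ is outside the support of $\dot r$. Now $q\in\bbP^*(e^0)$, so some extension of $e^0$ satisfies (i).

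We obtain $c$ as the union of an increasing $\omega_1$-sequence in $\bbC$. At stage $\alpha$, use the $\alpha$th element of $L_{\omega_1}$ in the canonical well-order $<_L$ as a parameter in each of (D0)--(D3) where this makes sense. If $n\geq4$, use it also as a parameter in a universal $\Sigma_{n-3}$ formula. Starting from the union of the earlier stages, enter each of these finitely many sets in turn if possible. Always take the $<_L$-least pair consisting of an extension and a witness for its membership. For the dense sets the search always succeeds, so the step is $\Delta_1$. For the last set, the test whether it succeeds is $\Sigma_{n-3}$, so the step is $\Delta_{n-2}$. Hence the sequence and the total function $c$ are $\Delta_{n-2}$. $\Box$

\subsection{Subextensions}

Fix $c$ as in Lemma \ref{generic}. The forcing $\bbP(c)$ is a finite support product of $\sigma$-centred forcings indexed by $\Xi$. So it satisfies the countable chain condition, also in extensions of $L$. Let $G$ be $\bbP(c)$-generic over $L$. For $\Theta\subseteq\Xi$, let $G_\Theta$ consist of the members of $G$ with support included in $\Theta$.

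If $\Theta\in L$, every real in $L[G_\Theta]$ is the value of a $d$-term with support included in $\Theta$, for some countable $d\subseteq c$ in $L$. Indeed, take countable maximal antichains in the subproduct over $\Theta$ that decide the values of the real. They are maximal in $\bbP(c)$, so for each of them some countable part of $c$ satisfies the second alternative of (D1).

Say that a real $r$ \emph{codes} $\xi\in\Xi$ if, for all $f\in K$, we have $c(\xi,f)=1$ iff $\exists m\,\fin_m(r,f)$.

\begin{lemma}\label{switch}
Let $\Theta\subseteq\Xi$ be in $L$. Then some real in $L[G_\Theta]$ codes $\xi$ iff $\xi\in\Theta$.
\end{lemma}

{\bf Proof.} If $\xi\in\Theta$, take $r=\{t\mid s(\xi,t)=1\text{ for some }(s,F)\in G\}$. When $c(\xi,f)=1$, any condition can be extended by some triple $(\xi,f,m)$. When $c(\xi,f)=0$, any condition can be extended to put an arbitrarily long prefix of $f$ into $r$. So $r$ codes $\xi$.

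Let $\xi\notin\Theta$, and suppose that $p\in G$ forces that $\dot r$ codes $\xi$. Here we may assume that $\dot r$ is a $d$-term with support included in $\Theta$, that $d\subseteq c$, and that $p\in\bbP(d)$. Take $e\subseteq c$ and $f$ as in (D2). In case (i), an extension of $p$ forces some $\fin_m(\dot r,f)$, although $c(\xi,f)=0$. In case (ii), no extension of $p$ does, although $c(\xi,f)=1$. Both contradict the choice of $p$. $\Box$

\begin{lemma}\label{elem}
Let $\Xi_0\subseteq\Theta\subseteq\Xi$ with $\Theta\in L$, let $x\in L[G_\Theta]$ be a real, and let $\psi$ be a $\Pi^1_{n-2}$ formula. If $L[G]\models\psi(x,y)$ for some real $y$, then this holds for some $y\in L[G_\Theta]$.
\end{lemma}

{\bf Proof.} For $n=3$ this is Shoenfield's absoluteness theorem. Let $n\geq4$. Order $\bbQ=\{(d,p)\mid d\in\bbC,\ p\in\bbP(d)\}$ componentwise, and consider the filter
\[
 H=\{(d,p)\in\bbQ\mid d\subseteq c,\ p\in G\}.
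\]
For every $\Sigma_{n-3}$ set $D\subseteq\bbQ$, some member of $H$ lies in $D$ or has no extension in $D$. To see this, let $p\in\bbP(c)$ and apply Lemma \ref{generic} to $\{e\mid\exists q\leq p\ (e,q)\in D\}$. We obtain $q\leq p$ and $e\subseteq c$ such that $(e,q)\in\bbQ$ lies in $D$ or has no extension in $D$. Such conditions $q$ are therefore dense in $\bbP(c)$, and $G$ contains one.

In $L$ we define a relation $(d,p)\Vdash^*\varphi$ for $\Sigma^1_m$ and $\Pi^1_m$ formulas $\varphi$, where $2\leq m\leq n-2$ and the parameters are $d$-terms. Let $\mathit{WO}$ be the set of codes of countable well-orders. Since $\omega_1$ is preserved, a $\Sigma^1_2$ formula $\varphi$ is equivalent in $L[G]$ to $\exists w\in\mathit{WO}\cap L\ \exists y\,\theta(w,y)$ with $\theta$ closed. Here $y$ codes a witness for $\varphi$ together with an order-preserving map from the associated well-founded tree into $w$. The clauses are:
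\begin{itemize}
\item for such $\varphi$, $(d,p)\Vdash^*\varphi$ iff $p\Vdash_0\theta(w,\dot y)$ for some $w\in\mathit{WO}$ and some $d$-term $\dot y$;
\item for $\varphi$ in $\Sigma^1_m$, $(d,p)\Vdash^*\neg\varphi$ iff no extension $(e,q)$ of $(d,p)$ has $(e,q)\Vdash^*\varphi$;
\item for $\varphi$ in $\Pi^1_m$, $(d,p)\Vdash^*\exists y\,\varphi(y)$ iff $(d,p)\Vdash^*\varphi(\dot y)$ for some $d$-term $\dot y$.
\end{itemize}
This relation persists under extension and is invariant under permutations of $\Xi$ in $L$. For a fixed $\Sigma^1_m$ formula it is $\Sigma_{m-1}$, and for a fixed $\Pi^1_m$ formula it is $\Pi_{m-1}$.

By induction, a formula of this kind whose parameters are $d$-terms with $d\subseteq c$ holds in $L[G]$ iff some member of $H$ forces it in the sense of $\Vdash^*$. The first and third clauses use that every real of $L[G]$ has a term. For the second, some member of $H$ forces $\varphi$ or $\neg\varphi$, because $m-1\leq n-3$. The two cases exclude each other since $H$ is a filter.

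Now take $(d,p)\in H$ with $(d,p)\Vdash^*\psi(\dot x,\dot y)$, where $\dot x$ is a term for $x$ with support $S'\subseteq\Theta$. Let $S$ be a countable set in $L$ including the supports of $d,p,\dot x,\dot y$. By (D3) there are $\pi_j$ as described there with $\pi_jd\subseteq c$. Each of them extends to a permutation of $\Xi$.

Every $q\leq p$ in $\bbP(c)$ is compatible with $\pi_jp$ for any $j$ such that $\pi_j(S\setminus S')$ misses the finite support of $q$. Hence some $\pi_jp$ is in $G$. Then $(\pi_jd,\pi_jp)\in H$ and $(\pi_jd,\pi_jp)\Vdash^*\psi(\dot x,\pi_j\dot y)$. The support of $\pi_j\dot y$ is included in $S'\cup\Xi_0\subseteq\Theta$, so its value is the required real. $\Box$

\subsection{Chains That Do Not Split}

We are now ready to prove Theorem \ref{th:indep}.

{\bf Proof.} Let $\lambda\colon K\to\omega$ be generic over $L[G]$ for the forcing of countable partial functions from $K$ to $\omega$, as computed in $L$. Put $S_i=\{a\in K\mid\lambda(a)\leq i\}$ and
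\[
 \Theta_\lambda=\Xi_0\cup\{(a,i+1)\mid i\text{ even},\ a\in S_i\}\cup\{(a,i+1)\mid i\text{ odd},\ a\in K\setminus S_i\}.
\]
The model is $M_\lambda=L[\lambda][G_{\Theta_\lambda}]$.

By the product lemma, $G$ is generic over $L[\lambda]$. The model $L[\lambda]$ has no new countable sequences of constructible sets, and $\bbP(c)$ has the countable chain condition there. Hence $\omega_1$ is preserved, and the reals of $M_\lambda$ are exactly the reals of the models $L[G_\Theta]$ with $\Theta\in L$ and $\Xi_0\subseteq\Theta\subseteq\Theta_\lambda$. By Lemma \ref{elem} and induction on formulas, $M_\lambda$ and $L[G]$ agree on $\Sigma^1_{n-1}$ statements about reals of $M_\lambda$. This gives the following fact.
\begin{description}
\item[$(*)$] If $\lambda,\lambda'$ are both generic over $L[G]$ and $\Theta_\lambda\subseteq\Theta_{\lambda'}$, then every $\Sigma^1_n$ statement with real parameters that is true in $M_\lambda$ is true in $M_{\lambda'}$.
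\end{description}

By Lemma \ref{switch}, $\xi\in\Theta_\lambda$ iff some real of $M_\lambda$ codes $\xi$. In $M_\lambda$ the set $L_{\omega_1}$ is $\Sigma_1$ over $\mathit{HC}$, so the relations $c(\xi,f)=0$ and $c(\xi,f)=1$ are $\Sigma_{n-2}$ over $\mathit{HC}$. For $\xi\in\Xi$, the relation ``$r$ codes $\xi$'' is therefore $\Pi_{n-2}$ over $\mathit{HC}$. Thus $\Theta_\lambda$ is $\Sigma_{n-1}$ over $\mathit{HC}$, and so it is a $\bfSig^1_n$-set in $M_\lambda$. Since $K$ is $\bfSig^1_2$, the sets $S_0\subseteq\dots\subseteq S_k$ form an alternating chain in $M_\lambda$ for every $k$.

Suppose that one of these chains splits in $M_\lambda$. Then there are a real $x\in M_\lambda$ and $\Sigma^1_n$ formulas $\varphi,\varphi'$ such that, in $M_\lambda$, the formulas $\varphi(x,\cdot)$ and $\varphi'(x,\cdot)$ define complementary sets, the first of which lies between $S_0$ and $S_k$. Since $x\in L[G]$, some condition $t\subseteq\lambda$ forces this whole statement over $L[G]$, including $x\in M_\lambda$.

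Choose $a\in K\setminus\dom(t)$. Let $\lambda_j$ result from $\lambda$ by changing the value at $a$ to $j$. Each $\lambda_j$ is generic over $L[G]$ and extends $t$, so the statement holds for $\lambda_j$ and its chain. In particular, $\varphi(x,a)$ is true in $M_{\lambda_0}$ and false in $M_{\lambda_{k+1}}$.

On the other hand, $\Theta_{\lambda_j}$ and $\Theta_{\lambda_{j+1}}$ differ only at $(a,j+1)$, so one includes the other. By $(*)$, whichever of $\varphi(x,a)$ and $\varphi'(x,a)$ holds in the smaller of the two models also holds in the larger. Hence $\varphi(x,a)$ has the same truth value in all $M_{\lambda_j}$, a contradiction.

So the chain property fails in $M_\lambda$. The independence assertions follow from Theorem \ref{th:delta} and Corollary \ref{c:delta}. $\Box$

\section{Conclusion}\label{con}

The agreement between the two kinds of hierarchies persists without a countable base, as long as the space has a simple pseudobase. For arbitrary $\QCBZ$-spaces, Theorems \ref{th:sigma}, \ref{th:sharp} and \ref{th:delta} show, level by level, how much of it remains.

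Some questions are left open. Our examples for $\bfPi^1_n$ in Theorem \ref{th:sharp} are not shown to be Hausdorff, and we do not know whether Hausdorff examples exist for every $n$. Theorem \ref{th:sigma} gives each space in $\QCBZ(\bfPi^0_\alpha)$ a symbolically Borel pseudobase, but no bound on its rank in terms of $\alpha$. Finally, the model in Theorem \ref{th:indep} depends on $n$, and it would be interesting to have one model for all $n\geq3$.

\end{document}
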